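# Optimal analytical predictors of phase transitions in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal outputs of common machine-learning methods for detecting phase transitions are known explicitly in terms of the distributions governing the data. These expressions do not reveal whether the resulting indicators peak at the critical point. In this work, we address this question for supervised learning and the prediction-based method, applied to Boltzmann-distributed data. The supervised indicator concentrates at a point fixed by a chord of the free energy, so it is robustly correct only at first-order transitions. The prediction-based indicator equals the second derivative of the inverse Fisher information, up to an explicit error. An exact sum rule shows that it responds to every transition at which the fourth derivative of the free energy is unbounded, including transitions at which the Fisher information has no maximum. For the Ising model on an $L\times L$ torus, its critical peak lies within $O(1/L)$ of the critical temperature and has height of order $1/\ln^2L$. We also derive the position, height, and shape of the spurious peak that masks it. All results are analytical.

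## I. Introduction

Machine learning is widely used to locate phase transitions without knowledge of an order parameter. Three standard approaches are supervised learning (SL) [1], learning by confusion (LBC) [2], and the prediction-based method (PBM) [3]. Each trains a model on samples drawn along a sweep of a tuning parameter and converts its predictions into a scalar indicator. The peak of the indicator serves as the estimate of the critical point.

Arnold and Schäfer [4], extending Ref. [5], derived the indicators produced by the models that minimize the respective loss functions. Their formulas are sums over the state space, and the peak positions were found numerically. For the Ising model, the SL peak drifted toward zero temperature. PBM showed a small peak at the critical temperature and a dominant one that coincided with the SL peak. The coincidence was left unexplained, and it was concluded that both methods need models of restricted capacity to succeed in this case.

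Later work connected these methods to the Fisher information. Reference [6] proves that the SL indicator and modified LBC and PBM indicators bound its square root from below. It suggests that such methods are therefore sensitive only to first- and second-order transitions. Reference [7] improves PBM numerically by a normalization, and Ref. [8] estimates the Fisher information directly. Most recently, Issa and Scalettar [9] derived an exact condition for the LBC peak and showed that, to leading order, it follows the Fisher maximum. They ask which statistical quantities the other methods probe. To our knowledge, it has not been proved that the peak of the optimal SL or PBM indicator converges to a critical point.

Here, we determine both indicators in the thermodynamic limit for Boltzmann-distributed data. We obtain closed forms in terms of the free energy and prove convergence of the peaks. The original PBM indicator turns out to probe the fourth derivative of the free energy. It thus goes beyond the limit suggested in Ref. [6], and it locates the Ising transition without any restriction on capacity.

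Several ingredients come from statistics. The leading bias of a posterior mean in regular models goes back to Hartigan [10] (see also Ref. [11]), and Eq. (9) below is formally the derivative of that bias. Our contribution there is an error bound for the derivative that remains effective inside a critical window. We also use Eaton's reversible chain from parameter to data and back [12], an argument akin to that of Diaconis and Ylvisaker [13], and Chernoff's analysis of binary tests [14].

Section II fixes the setting and Sec. III states the general results. Section IV applies them to physical systems, followed by a discussion in Sec. V and an outlook in Sec. VI. The proofs are in the appendices.

## II. Detection of phase transitions from Boltzmann-distributed data

A system of $N$ sites is sampled at values $p\in R=[p_1,p_K]$ of a tuning parameter, according to

$$P_p(x)=\nu(x)\exp\big[\theta(p)X(x)-\psi(\theta(p))\big].\tag{1}$$

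The weight $\nu$ does not depend on $p$. The function $\theta$ is smooth and independent of $N$, with $\theta'>0$. For a temperature sweep, $p=T$, $\theta=-1/T$, and $X=H$, where $k_{\rm B}=1$. For continuous spins, sums over $x$ become integrals.

The derivative $\psi^{(j)}$ is the $j$th cumulant of $X$. The Fisher information is $\mathcal F(p)=\theta'(p)^2\psi''(\theta(p))$, which for a temperature sweep is the heat capacity divided by $T^2$. Throughout, $c$ and $C$ denote positive constants that do not depend on $N$.

**Assumption A.** We have $|X|\le CN$. On an open interval containing $\theta(R)$, $\psi/N$ converges to a function $f$ and $\psi''\ge cN$.

We call $f$ the free energy and write $\mathcal F_\infty=\theta'^2f''$ where this exists. We say that $f$ has a *bounded $j$th derivative* if $f^{(j-1)}$ exists and is Lipschitz.

A point $p$ is *regular* if $|\psi^{(j)}|\le CN$ for $2\le j\le12$ on a fixed neighborhood of $\theta(p)$. By the Borel–Carathéodory and Cauchy inequalities, this holds whenever the partition function has no zeros in a fixed complex disk around $\theta(p)$. Peaks of the PBM indicator are sought in a compact interval $S$ in the interior of $R$.

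### A. Supervised learning

The training regions I and II are fixed finite sets of points, with I to the left of II. Let $P_{\rm I}$ and $P_{\rm II}$ be the sums of $P_p$ over these sets. The optimal prediction and indicator are [4]

$$\hat y_{\rm SL}(x)=\frac{P_{\rm I}(x)}{P_{\rm I}(x)+P_{\rm II}(x)},\qquad I_{\rm SL}(p)=-\partial_p\langle\hat y_{\rm SL}\rangle_p.\tag{2}$$

### B. Prediction-based method

In the limit of a dense grid, the expressions of Refs. [4,5] become

$$\hat y_{\rm PBM}(x)=\frac{\int_R qP_q(x)\,dq}{W(x)},\qquad I_{\rm PBM}(p)=\partial_p\langle\hat y_{\rm PBM}\rangle_p-1,\tag{3}$$

where $W(x)=\int_RP_q(x)\,dq$. Thus, $\hat y_{\rm PBM}$ is the mean of the posterior density $P_q(x)/W(x)$. Finite grids are treated in Sec. III B.

## III. Optimal indicators in the thermodynamic limit

*Supervised learning.*—Let $\theta_{\rm I}<\theta_{\rm II}$ be the values of $\theta$ at the two innermost training points. The slope of the corresponding chord of the free energy is

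$$\xi_*=\frac{f(\theta_{\rm II})-f(\theta_{\rm I})}{\theta_{\rm II}-\theta_{\rm I}}.\tag{4}$$

Let $p_*$ be the unique maximizer of $\theta(p)\xi_*-f(\theta(p))$.

**Theorem 1.** *Under Assumption A, $I_{\rm SL}\ge0$ and $\int_RI_{\rm SL}\,dp\to1$. Outside any neighborhood of $p_*$, $I_{\rm SL}$ is exponentially small in $N$. Hence the peak of $I_{\rm SL}$ converges to $p_*$.*

SL therefore finds a critical point $p_{\rm c}$ if and only if $\xi_*$ lies between the one-sided derivatives of $f$ at $\theta(p_{\rm c})$. At a first-order transition, this holds for an open set of training points. At a continuous transition, it holds for at most one $\theta_{\rm II}$ for each $\theta_{\rm I}$, because $\xi_*$ increases strictly with $\theta_{\rm II}$. This accounts for the sensitivity to the training set reported in Refs. [6,7].

*Prediction-based method.*—We begin with an identity that holds for any family of distributions. Define

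$$D(p)=\sum_xW(x)\,{\rm Cov}\big(\mathbb 1_{q>p},\,q\,\big|\,x\big)\ge0,\tag{5}$$

where the covariance refers to the posterior of $q$. Then

$$I_{\rm PBM}(p)=D''(p).\tag{6}$$

The average of $D$ over $R$ is the optimal mean-square error. PBM thus measures the curvature of a local error density. The next theorem identifies this curvature for a single system of finite size.

**Theorem 2.** *There are constants $\varepsilon_0,c,C>0$, depending only on $\theta(\cdot)$ and $R$, with the following property. Let $\theta_0=\theta(p_0)$, $F=\psi''(\theta_0)$, $0<r\le\varepsilon\le\varepsilon_0$, and $0<\kappa\le1$. Suppose that $[\theta_0-r,\theta_0+r]\subset\theta(R)$, that $n=Fr^2\ge1$, and that $\psi''\ge\kappa F$ on $\theta(R)$. Suppose also that*

$$|\psi^{(j)}(\theta)|\le\varepsilon Fr^{2-j}\qquad(|\theta-\theta_0|\le r,\ 3\le j\le12).\tag{7}$$

*Then*

$$\left|I_{\rm PBM}(p_0)-\Big(\frac1{\mathcal F}\Big)''(p_0)\right|\le C\left(\frac{\varepsilon}{n^2}+\frac{e^{-cn}}{\kappa}\right).\tag{8}$$

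Near a regular point of $S$, Assumption A lets us take $r$, $\varepsilon$, and $\kappa$ independent of $N$. The error is then $O(N^{-2})$. By the Arzelà–Ascoli theorem, the derivatives of $\psi/N$ up to order four converge there. Hence, locally uniformly,

$$N I_{\rm PBM}\longrightarrow\Big(\frac1{\mathcal F_\infty}\Big)''.\tag{9}$$

Equation (9) says nothing about the critical point itself, where finite-size behavior is rarely under rigorous control. The following converse needs no such control.

**Theorem 3.** *Let Assumption A hold. Let $V$ be an open interval in the interior of $R$, let $\sigma\in\{+1,-1\}$, and let $C_0\ge0$. Suppose that $\sigma NI_{\rm PBM}\le C_0$ on $V$ for infinitely many $N$. Then $f$ is twice continuously differentiable on $\theta(V)$, the function $1/\mathcal F_\infty$ is positive and locally Lipschitz on $V$, and $\sigma/\mathcal F_\infty-C_0p^2/2$ is concave.*

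Together, the two theorems give a guarantee for the peak.

**Corollary 4.** *Let Assumption A hold, and let every point of $S$ be regular except for an interior point $p_{\rm c}$.*

1. *If $f$ does not have a bounded fourth derivative near $\theta(p_{\rm c})$, every maximizer of $|I_{\rm PBM}|$ on $S$ converges to $p_{\rm c}$.*
2. *If $f$ does not have a bounded third derivative there, or if the slope of $\mathcal F_\infty$ jumps downward at $p_{\rm c}$, every maximizer of $I_{\rm PBM}$ on $S$ converges to $p_{\rm c}$.*

Indeed, let $V$ be a neighborhood of $p_{\rm c}$. By Eq. (9) and compactness, $N|I_{\rm PBM}|$ is bounded on $S\setminus V$. By Theorem 3, the supremum over $V$ diverges. For the first statement, one applies Theorem 3 with both signs, which would make $(1/\mathcal F_\infty)'$ Lipschitz. For the second, $\sigma=+1$ suffices.

The first statement covers every transition of Ehrenfest order one, two, or three. The second covers a latent heat and a divergent, discontinuous, or cusped heat capacity. Neither condition depends on the coordinate in which the sweep is uniform.

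### A. Demonstration on a prototypical probability distribution

Equations (6) and (9) can be checked on $N$ independent spins, each pointing up with probability $p\in[0,1]$. If $X$ spins point up, Eq. (3) gives $\hat y_{\rm PBM}=(X+1)/(N+2)$. Therefore,

$$D=\frac{p(1-p)}{N+2},\qquad I_{\rm PBM}=-\frac2{N+2}.$$

For comparison, $1/\mathcal F=p(1-p)/N$ and $(1/\mathcal F)''=-2/N$. The difference is $O(N^{-2})$.

### B. Finite grids and finite samples

In practice, Eq. (3) is evaluated from histograms of $X$ on a grid with spacing $\Delta p$, using a symmetric difference quotient. Let $\Delta p\le1/N$, and let each histogram be within $\eta$ of the true distribution in $\ell_1$ norm. Appendix A 5 shows that the indicator then changes by at most

$$C\big(N^2\Delta p+\eta/\Delta p^2\big).\tag{10}$$

If $X$ takes $O(N)$ values, polynomially many grid points and samples make this error $o(1/N)$ with high probability. Corollary 4 then applies to the empirical indicator. We have not optimized these requirements.

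## IV. Application to physical systems

### A. Ising model

Consider $H=-J\sum_{\langle ij\rangle}\sigma_i\sigma_j$ on the $L\times L$ torus. Here $N=L^2$, and the critical temperature satisfies $\sinh(2J/T_{\rm c})=1$.

**Theorem 5.** *Let $R=[T_1,T_K]$ with $0\le T_1<T_{\rm c}<T_K$, and let $T_{\rm c}$ lie in the interior of $S$.*

*(a) For all large $L$, every maximizer of $I_{\rm PBM}$ on $S$ lies within $C/L$ of $T_{\rm c}$, and*

$$\frac{c}{\ln^2L}\le\max_SI_{\rm PBM}\le\frac{C}{\ln^2L}.\tag{11}$$

*(b) Let $T_1=0$, and let SL be trained at $T_1$ and $T_K$. Put $T_*=8J/\ln N$ and $\lambda=Ne^{-8J/T}$. Uniformly for $\lambda$ in compact subsets of $(0,\infty)$,*

$$I_{\rm PBM}=\frac{\ln N}{2}\big[\lambda e^{-\lambda}+o(1)\big],\qquad I_{\rm SL}=\frac{\ln N}{T_*}\big[\lambda e^{-\lambda}+o(1)\big].\tag{12}$$

Part (b) explains the coincidence observed in Ref. [4]. Near $T_*$, the number of flipped spins is Poisson distributed with mean $\lambda$. An excited sample is assigned a temperature close to $T_*$. A ground-state sample could stem from anywhere below $T_*$ and is assigned $T_*/2$. PBM thus acts as a ground-state detector, just as SL does, and the two signals differ only by the factor $T_*/2$.

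The spurious PBM peak has height $(\ln N)/(2e)$ to leading order, so it dominates the critical peak. It moves only logarithmically, with $T_*\approx0.98J$ for $L=60$. By part (a), it is enough to search above any fixed positive temperature once $L$ is large. No restriction on the capacity of the model is required.

### B. Polymer pinning model

Next, we give a transition that PBM locates although the Fisher information has no maximum there. In the pinning model [15], the contacts of a chain of $N$ monomers with a substrate form a renewal process. The next contact occurs after $l$ steps with probability $w(l)\propto l^{-1-\alpha}$, where $\sum_lw(l)=e^{-1/T_{\rm c}}$. With the remaining probability, there is no further contact.

Each contact lowers the energy by one. To provide a background heat capacity, each monomer also carries an independent two-level system with energies $\pm1$.

**Proposition 6.** *Let $1/4<\alpha<1/2$, $T_1>0$, and let $T_{\rm c}$ lie in the interior of $S$. Then $\mathcal F_\infty$ is continuous, and the maximizers of $|I_{\rm PBM}|$ on $S$ converge to $T_{\rm c}$. If $\alpha>1/3$, the maximizers of $I_{\rm PBM}$ also converge to $T_{\rm c}$, and $T_{\rm c}$ is not a local maximum of $\mathcal F_\infty$.*

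### C. XY model

Kosterlitz–Thouless theory predicts only an essential singularity in the free energy of the XY model [16]. Suppose, in line with this prediction, that the critical point is regular in the sense of Sec. II. We do not prove this. Equation (9) then gives $I_{\rm PBM}=O(1/N)$ throughout the transition region, with no singular feature. This agrees with the nearly vanishing signal found for large lattices in Ref. [4].

## V. Discussion

The three methods probe different derivatives of the free energy.

| Method | Quantity probed | Feature located |
|---|---|---|
| SL (Theorem 1) | $f'$ relative to a chord slope | robustly, only first-order transitions |
| LBC (Ref. [9], leading order) | $\mathcal F^{-1/2}$ | maxima of the Fisher information |
| PBM (Theorems 2 and 3) | $(1/\mathcal F)''$ | points where $f''''$ is unbounded |

Dividing the slope of the mean prediction by its standard deviation, as in Refs. [6,7], yields a lower bound on $\sqrt{\mathcal F}$. The unnormalized indicator is therefore not simply a cruder version of that signal. It contains two further derivatives of the free energy.

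This sensitivity has a price. The background signal is of order $1/N$, and even the Ising peak vanishes as $L$ grows. Resolving such signals requires grids and data sets that grow with the system.

Our results have further limits. Corollary 4 needs regularity away from $p_{\rm c}$ to exclude competing peaks, although Theorem 3 does not. We have not determined what happens when the fourth derivative of $f$ is bounded but the critical point is not regular. Apart from Eqs. (5) and (6), the analysis is confined to distributions of the form (1).

## VI. Conclusion and outlook

We have reduced the optimal SL and PBM indicators for Boltzmann-distributed data to closed expressions in the free energy, and we have established where their peaks converge. SL returns a point selected by the training set. PBM measures the curvature of the inverse Fisher information and locates transitions up to third order. For the Ising model, both of its peaks are now accounted for.

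Equation (6) also holds for measurements on quantum ground states. Extending Theorems 2 and 3 to such data is a natural next step.

## Appendix A: Derivation of the limiting indicators

### 1. Overlap estimates

Let $W_s^-(x)=\int_{p_1}^sP_q(x)\,dq$ and $W_s^+=W-W_s^-$. Define the symmetric kernel

$$G(s,t)=\sum_xW(x)\,{\rm Cov}(\mathbb 1_{q>s},\mathbb 1_{q>t}\,|\,x).$$

For $s\le t$, it equals $\sum_xW_s^-W_t^+/W$, so $G\ge0$.

Let Assumption A hold and let $s<t$. The set $\Omega=\{x:P_t(x)>P_s(x)\}$ has the form $\{X>X_0\}$. Hence $P_q(\Omega)$ is nondecreasing in $q$. Since $\psi''\ge cN$,

$$P_s(\Omega)+P_t(\Omega^c)=\sum_x\min(P_s,P_t)\le\sum_x\sqrt{P_sP_t}\le e^{-cN(t-s)^2}.$$

We bound $W_s^-W_t^+/W$ by $W_s^-$ on $\Omega$ and by $W_t^+$ on $\Omega^c$. This gives

$$G(s,t)\le Ce^{-cN(t-s)^2}.\tag{A1}$$

Moreover, $|\partial_p\ln P_p|\le CN$ implies $P_p\le CNW$. Splitting the sums over $\Omega$ and $\Omega^c$ again, we find

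$$\sum_xP_s\frac{W_t^+}{W}+\sum_xP_t\frac{W_s^-}{W}\le CNe^{-cN(t-s)^2}.\tag{A2}$$

### 2. Proof of Theorem 1

The ratio $P_{\rm II}/P_{\rm I}$ increases with $X$, so $I_{\rm SL}=-\theta'\,{\rm Cov}_p(\hat y_{\rm SL},X)\ge0$.

Put $\xi=X/N$ and $h_\theta(\xi)=\theta\xi-f(\theta)$. Uniformly in $x$,

$$\frac1N\ln\frac{P_{\rm II}}{P_{\rm I}}=\max_{\rm II}h_\theta(\xi)-\max_{\rm I}h_\theta(\xi)+o(1).$$

The difference of the two maxima increases in $\xi$ with slope at least $\theta_{\rm II}-\theta_{\rm I}$. The map $\theta\mapsto h_\theta(\xi_*)$ is strictly concave and takes equal values at $\theta_{\rm I}$ and $\theta_{\rm II}$. Its maximizer $\theta_*=\theta(p_*)$ therefore lies between them, and the difference vanishes at $\xi_*$. Thus, outside any neighborhood of $\xi_*$, the prediction $\hat y_{\rm SL}$ is exponentially close to $\mathbb 1_{\xi<\xi_*}$.

Let $\theta\le\theta_*-2\delta$. Strong convexity gives $f(\theta+\delta)-f(\theta)\le\delta(\xi_*-c\delta)$. By the exponential Markov inequality, the event $\xi\ge\xi_*-c\delta/2$ has probability at most $\exp\{-N[c\delta^2/2-o(1)]\}$. This bound is uniform in $\theta$, because convex functions converge locally uniformly.

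Hence $\langle1-\hat y_{\rm SL}\rangle_p$ is exponentially small, and so is $I_{\rm SL}\le CN\langle1-\hat y_{\rm SL}\rangle_p$. The case $\theta\ge\theta_*+2\delta$ is symmetric. Finally, $\int_RI_{\rm SL}\,dp=\langle\hat y_{\rm SL}\rangle_{p_1}-\langle\hat y_{\rm SL}\rangle_{p_K}\to1$. ∎

### 3. Exact identities and proof of Theorem 3

*Error density.*—For a function $v$ on $R$, let $\bar v(x)$ be its posterior mean and put $(\mathcal Kv)(p)=\langle\bar v\rangle_p$. Directly from the definitions,

$$\sum_xW\,{\rm Cov}(u,v\,|\,x)=\int_Ru\,(v-\mathcal Kv)\,dp.\tag{A3}$$

Choosing $u=\mathbb 1_{q>s}$ and $v=q$ gives $D(s)=\int_s^{p_K}(p-\langle\hat y_{\rm PBM}\rangle_p)\,dp$. This proves Eq. (6).

For smooth $u$, we can write $u(q)=u(p_1)+\int_R\mathbb 1_{q>s}u'(s)\,ds$, and likewise for $v$. The left side of Eq. (A3) then equals $\iint G(s,t)u'(s)v'(t)\,ds\,dt$. The same representation gives $D(s)=\int_RG(s,t)\,dt\ge0$.

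*Sum rule.*—Let $U(p)=\langle X\rangle_p$. From Eq. (1),

$$\frac{(\mathcal Kv)'}{\theta'}=\sum_xP_pX\bar v-U\,\mathcal Kv.$$

We integrate over $R$ and use $\sum_xWX\bar v=\int_RUv\,dp$. By Eq. (A3),

$$\iint G(s,t)\,U'(s)\,v'(t)\,ds\,dt=\int_R\frac{(\mathcal Kv)'}{\theta'}\,dp.\tag{A4}$$

Let $\chi=v'$ be continuous with compact support in $V$. By Eq. (A2), $\mathcal Kv\to v$ uniformly on $R$. Integration by parts then shows that the right side of Eq. (A4) tends to $\int\chi/\theta'\,dp$. With $u_N=U/N$ and $(G\chi)(s)=\int_RG(s,t)\chi(t)\,dt$, we obtain

$$\int_RN(G\chi)\,du_N\longrightarrow\int_V\frac{\chi}{\theta'}\,dp.\tag{A5}$$

The functions $u_N$ are uniformly bounded and satisfy $u_N'\ge c$. By convexity, the measures $du_N$ converge weakly on $V$ to $du$, where $u=f'\circ\theta$.

*Compactness.*—Put $a_N=ND\ge0$ and restrict $N$ to the subsequence in the theorem. By Eq. (6), $\sigma a_N-C_0p^2/2$ is concave on $V$.

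Given a closed interval $V_0\subset V$, choose $\chi\ge0$ with $\chi=1$ on a neighborhood of $V_0$. By Eq. (A1), $NG\chi\ge a_N-o(1)$ on $V_0$. Also, $NG\chi\ge0$ everywhere. Equation (A5) and $u_N'\ge c$ therefore show that $\min_{V_0}a_N$ is bounded.

This gives local upper bounds on $a_N$ for either sign:

- For $\sigma=+1$, a concave function that is bounded below on $V$, and bounded above at one point of $V_0$, is bounded above on $V$.
- For $\sigma=-1$, a convex function is bounded above between two points at which it is bounded above.

The $a_N$ are thus locally bounded. By concavity or convexity, they are also locally Lipschitz, uniformly in $N$. A further subsequence converges locally uniformly to a locally Lipschitz function $a\ge0$, and $\sigma a-C_0p^2/2$ is concave.

*Identification of the limit.*—We have

$$|N(G\chi)(s)-a_N(s)\chi(s)|\le N\int_RG(s,t)\,|\chi(t)-\chi(s)|\,dt.$$

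By Eq. (A1), the region $|t-s|>\delta$ contributes $o(1)$. The rest vanishes unless $s$ is within $\delta$ of the support of $\chi$. In that case, it is at most $a_N(s)$ times the modulus of continuity of $\chi$ at scale $\delta$.

Hence $NG\chi\to a\chi$ uniformly on $R$. Equation (A5) now gives the identity of measures

$$a\,du=dp/\theta'\quad\text{on }V.\tag{A6}$$

In particular, $a>0$ almost everywhere. If $a(s_0)=0$ at some $s_0\in V$, then $a(s)\le C|s-s_0|$ nearby. Equation (A6) would then give $du$ infinite mass, although $u$ is bounded. Therefore $a>0$ on $V$ and $u'=1/(\theta'a)$. This means that $f$ is twice continuously differentiable and $a=1/\mathcal F_\infty$. ∎

### 4. Proof of Theorem 2

*Rescaling.*—Set $z=(\theta-\theta_0)/r$, $\xi=r[X-\psi'(\theta_0)]/n$, and

$$\varphi(z)=\frac{\psi(\theta_0+rz)-\psi(\theta_0)-rz\psi'(\theta_0)}{n}.$$

Then $P_z=e^{n[z\xi-\varphi(z)]}P_0$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)=1$. On $[-1,1]$, we have $|\varphi^{(j)}|\le\varepsilon$ for $3\le j\le12$. On the whole range, $\varphi''\ge\kappa$.

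Both $I_{\rm PBM}$ and $(1/\mathcal F)''$ are invariant under affine changes of $p$. We may thus replace $p$ by $q(z)=\theta'(p_0)(p-p_0)/r$. This function has $q(0)=0$ and $q'(0)=1$. It satisfies $q-z=O(\varepsilon)$ in $C^{12}[-1,1]$, and $C^{-1}\le q'\le C$ on the whole range.

With $\Phi(z)=\varphi(z)-z\xi$, the optimal prediction and indicator are

$$m(\xi)=\frac{\int qq'e^{-n\Phi}\,dz}{\int q'e^{-n\Phi}\,dz},\qquad I_{\rm PBM}(p_0)+1=n\langle\xi\,m(\xi)\rangle_0.\tag{A7}$$

*Global bound.*—Let $\hat z$ minimize $\Phi$ over the range. Since $\Phi''\ge\kappa$, we have $|\hat z|\le|\xi|/\kappa$ and $(z-\hat z)\Phi'(z)\ge\kappa(z-\hat z)^2$.

Under the density proportional to $e^{-n\Phi}$, the mean of $(z-\hat z)\Phi'$ is at most $1/n$. This follows by integration by parts, where the boundary terms are nonpositive. Hence the mean of $|z-\hat z|$ is at most $(n\kappa)^{-1/2}$, and

$$|m(\xi)|\le C(1+|\xi|)/\kappa.\tag{A8}$$

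*Local expansion.*—Let $|\xi|\le1/4$. For small $\varepsilon_0$, the minimizer solves $\varphi'(\hat z)=\xi$. Define

$$y=(z-\hat z)\left[2\int_0^1(1-s)\,\varphi''\big(\hat z+s(z-\hat z)\big)\,ds\right]^{1/2},$$

so that $\Phi(z)-\Phi(\hat z)=y^2/2$. We have $y=z-\xi+O(\varepsilon)$ in $C^{10}$, jointly in $z$ and $\xi$. This relation can be inverted for $|y|\le1/2$. The function $Q(y,\xi)=q(z)$ then satisfies $Q=\xi+y+O(\varepsilon)$ in $C^{10}$.

Let $\tilde m$ be the ratio in Eq. (A7) with both integrals restricted to $|y|\le1/2$. Outside this region, convexity gives $\Phi(z)-\Phi(\hat z)\ge|z-\hat z|/8$, and $|z-\hat z|\ge1/3$. Therefore,

$$|m-\tilde m|\le Ce^{-cn}.\tag{A9}$$

Write $[\,\cdot\,]$ for the average over $|y|\le1/2$ with weight $e^{-ny^2/2}$. Then

$$\tilde m=Q(0,\xi)+\frac{[B]}{[Q_y]},\qquad B=\big(Q-Q(0,\xi)\big)Q_y.$$

In $C^9$, we have $B=y+O(\varepsilon)$ and $Q_y=1+O(\varepsilon)$. Odd powers of $y$ average to zero, while $[y^2]=1/n+O(n^{-2})$ and $[y^4]=O(n^{-2})$. Taylor expansion in $y$ gives

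$$[B]=\frac{3Q_yQ_{yy}}{2n}+O(\varepsilon/n^2),\qquad[Q_y]=Q_y+O(\varepsilon/n).$$

The right sides are evaluated at $y=0$, and the errors hold in $C^5$ as functions of $\xi$.

At $y=0$, we have $z_y=(\varphi'')^{-1/2}$ and $z_{yy}=-\varphi'''/(3\varphi''^2)$. Consequently, in $C^5$,

$$\tilde m=m_0+\frac{m_1}n+O(\varepsilon/n^2),\qquad m_0=q(\hat z),\qquad m_1=\frac{3q''}{2\varphi''}-\frac{q'\varphi'''}{2\varphi''^2},\tag{A10}$$

where $m_1$ is evaluated at $\hat z(\xi)$. In particular, $\tilde m-\xi=O(\varepsilon)$ in $C^5$.

*Averaging.*—Let $\Pi$ be the Taylor polynomial of $\tilde m$ of degree four at $\xi=0$. By Eqs. (A8)–(A10),

$$|m-\Pi|\le\begin{cases}C\varepsilon|\xi|^5+Ce^{-cn},&|\xi|\le1/4,\\ C\xi^4/\kappa,&|\xi|>1/4.\end{cases}$$

We have $\langle e^{\pm n\xi/4}\rangle_0=e^{n\varphi(\pm1/4)}\le e^{n/30}$. Hence $P_0(|\xi|>t)\le2e^{-nt/9}$ for $t\ge1/4$.

The $j$th cumulant of $\xi$ is $\varphi^{(j)}(0)/n^{j-1}$. Thus,

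$$\langle\xi\rangle_0=0,\quad\langle\xi^2\rangle_0=\frac1n,\quad\langle\xi^3\rangle_0=\frac{\varphi'''(0)}{n^2},\quad\langle\xi^4\rangle_0=\frac3{n^2}+O(n^{-3}).$$

The fifth and sixth moments are $O(n^{-3})$. Inserting these estimates into Eq. (A7) and using $m_0'(0)=1$ yields

$$I_{\rm PBM}(p_0)=\frac1n\left(m_1'+\frac{m_0''\varphi'''+m_0'''}2\right)_{\!0}+O\!\left(\frac\varepsilon{n^2}+\frac{e^{-cn}}\kappa\right).$$

The first bracket is the $z$ derivative at $z=0$ of

$$m_1(\varphi')+\tfrac12\varphi''m_0''(\varphi')=\frac{2q''}{\varphi''}-\frac{q'\varphi'''}{\varphi''^2}=\frac{d}{dq}\frac{q'^2}{\varphi''}.$$

Here we used $m_0''=q''/\varphi''^2-q'\varphi'''/\varphi''^3$. In the coordinate $q$, the inverse Fisher information is $q'^2/(n\varphi'')$. Since $q'(0)=1$, Eq. (8) follows. ∎

### 5. Finite grids and finite samples

We use $|\partial_p^jP_p|\le CN^jP_p$ for $j=1,2$. Within one grid cell, $P_p(x)$ changes by a factor $1+O(N\Delta p)$, and each cell has posterior weight $O(N\Delta p)$. The optimal prediction $m_{\rm g}(x)$ on the grid thus differs from Eq. (3) by $O(N\Delta p)$. This changes the slope of the mean prediction by $O(N^2\Delta p)$. The difference quotient adds an error of the same order.

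Let $\hat m$ be the prediction built from the histograms $\hat P_k$, extended by any value in $R$ to unseen inputs. Then

$$(\hat m-m_{\rm g})\sum_kP_k=\sum_k(P_k-\hat P_k)(\hat m-p_k).$$

There are $O(1/\Delta p)$ grid points, so each mean prediction changes by $O(\eta/\Delta p)$. Dividing by $\Delta p$ gives Eq. (10). Since $|I_{\rm PBM}'|\le CN^2$, restricting the peak search to grid points costs only a further $O(N^2\Delta p)$.

## Appendix B: Physical systems

### 1. Critical peak of the Ising model

First let $T_1>0$. The free energy exists by Onsager's solution [17]. To bound $\psi''$ from below, choose at least $N/5$ mutually nonadjacent spins and condition on all others. The chosen spins are then independent. Each contributes at least $c$ to the variance of $H$ when its four neighbors agree, which happens with probability at least $c$. Thus, Assumption A holds.

*Cumulants.*—Let $s=\sinh(2J/T)$, $\mu=\sqrt2(s-1)/\sqrt s$, and $\omega(k)=4-2\cos k_1-2\cos k_2$. Kaufman's formula [18] for the partition function reads

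$$Z=\tfrac12(2s)^{N/2}\sum_{a,b\in\{0,1\}}d_{ab},\qquad d_{ab}=\prod_{k\in\Lambda_{ab}}[\mu^2+\omega(k)]^{1/2}.\tag{B1}$$

Here $\Lambda_{ab}$ consists of the points $\frac{2\pi}L(i+\frac a2,\,i'+\frac b2)$ modulo $2\pi$, with integer $i$ and $i'$. The factor at $k=0$ in $d_{00}$ is read as $\mu$, including its sign. The variable $\mu$ is a smooth coordinate on $R$ that vanishes at $T_{\rm c}$.

Put $\rho=|\mu|+1/L$. We claim that, for a constant $A>0$,

$$\psi''=AN\ln(1/\rho)+O(N),\qquad|\psi^{(j)}|\le CN\rho^{2-j}\quad(3\le j\le12).\tag{B2}$$

We use $|\partial_\mu^j\nabla_k^i\ln(\mu^2+\omega)|\le C(\mu^2+|k|^2)^{-(i+j)/2}$ for $i+j\ge1$. All nonzero wave vectors satisfy $|k|\ge\pi/L$. Comparing sums with integrals therefore gives

$$\partial_\mu\ln d_{11}=O(N),\qquad\partial_\mu^2\ln d_{11}=\frac N{2\pi}\ln\frac1\rho+O(N),\qquad\partial_\mu^j\ln d_{11}=O(N\rho^{2-j})\quad(j\ge3).$$

It remains to control $Y=\sum_{ab}d_{ab}/d_{11}$. Let $\tilde d_{ab}$ be $d_{ab}$ with the factor at $k=0$ omitted. Each $k\in\Lambda_{ab}$ is the midpoint of the two points $k\pm\frac\pi L(1-a,1-b)$ of $\Lambda_{11}$. For $k\ne0$, the segment joining them stays at distance at least $|k|/2$ from the origin.

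We estimate the resulting second differences and treat $k=0$ separately. For $j\ge1$, this gives

$$\left|\partial_\mu^j\ln\frac{\tilde d_{ab}}{d_{11}}\right|\le\frac C{L^2}\sum_{k\ne0}(\rho^2+|k|^2)^{-(j+2)/2}+C\rho^{-j}\le C\rho^{-j}.\tag{B3}$$

Performing the product over $k_2$ gives $|d_{00}|/d_{01}=\prod_{k_1}\tanh(L\gamma/2)$, where $\gamma\ge0$ and $2\cosh\gamma=\mu^2+4-2\cos k_1$. At $k_1=0$, we have $\gamma\le|\mu|$. Hence $|d_{00}|\le d_{01}\min(1,L|\mu|/2)$, and so $\rho\,\tilde d_{00}\le2d_{01}$.

Since $d_{01}=d_{10}$, it follows that $Y\ge1+d_{01}/d_{11}$. Together with Eq. (B3), these bounds give $|\partial_\mu^jY|\le C\rho^{-j}Y$. Therefore $|\partial_\mu^j\ln Y|\le C\rho^{-j}$. Equation (B2) now follows from $N\rho^2\ge1$ and the chain rule. In particular, every $T\ne T_{\rm c}$ is regular.

*Upper bound.*—Let $\rho\le\rho_0$, with $\rho_0$ a small constant. Put $\ell=\ln(1/\rho)$ and $\tau=L\rho\ge1$. By Eq. (B2), Theorem 2 applies with $r=c\rho$, $\varepsilon=C/\ell$, and $\kappa=c/\ell$. The parameter $n$ is of order $\tau^2\ell$, so

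$$I_{\rm PBM}=(1/\mathcal F)''+O(\tau^{-4}\ell^{-3}).\tag{B4}$$

Also by Eq. (B2), $\mathcal F$ is of order $N\ell$, $\mathcal F'=O(N/\rho)$, and $\mathcal F''=O(N/\rho^2)$. Thus $(1/\mathcal F)''=O(\tau^{-2}\ell^{-2})$. Using $\ln L\le\ell(1+\ln\tau)$, we find

$$|I_{\rm PBM}|\le\frac{C(1+\ln\tau)^2}{\tau^2\ln^2L}.\tag{B5}$$

On the remainder of $S$, Eq. (9) gives $|I_{\rm PBM}|\le C/N$.

*Lower bound.*—By Eq. (B2), a sufficiently large constant $\tau_1$ ensures $\mathcal F(T_{\rm c})-\mathcal F(T_{\rm c}\pm\tau_1/L)\ge N$ for large $L$. All three values of $\mathcal F$ are of order $N\ln L$. The second difference of $1/\mathcal F$ at these points is therefore at least $c/(N\ln^2L)$.

It follows that $(1/\mathcal F)''\ge c/\ln^2L$ at some intermediate point. By Eq. (B4), $I_{\rm PBM}$ obeys the same bound there, with a smaller constant. Comparison with Eq. (B5) shows that $\tau$ is bounded at every maximizer. This proves Theorem 5(a) for $T_1>0$.

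For $T_1=0$, choose $T_0>0$ below $S$. Removing $[0,T_0]$ from the range changes $\hat y_{\rm PBM}$ by at most $T_KW_{T_0}^-/W$. For $T\in S$, the proof of Eq. (A2) shows that the mean of this quantity is exponentially small. That proof uses the interval $[0,T_0]$ only through monotonicity. The indicator changes by at most $CN$ times this mean, which is negligible. ∎

### 2. Low-temperature peak of the Ising model

Let $j=(H-E_{\rm gs})/(8J)$, where $E_{\rm gs}$ is the ground-state energy. Either $j=0$ or $j\ge1$. Put $t=e^{-2J/T}$, so that $\lambda=Nt^4$, and define

$$\Xi=\tfrac12\sum_{\sigma}t^{4j(\sigma)}.$$

*Poisson limit.*—Flipping $k$ mutually nonadjacent spins gives, at every temperature,

$$\Xi\ge\sum_{k\le N/10}\frac{\lambda^k}{k!}\Big(1-\frac{5k}N\Big)^k.\tag{B6}$$

Conversely, the broken bonds decompose into connected closed contours. For large $L$, there are $N$ contours of length four and no others of length below six. There are at most $NC^k$ contours of length $k$. Thus, $\Xi\le\exp(Nt^4+CNt^6)$ for small $t$.

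It follows that $\Xi\to e^\lambda$, uniformly for bounded $\lambda$. Since $\langle e^{sj}\rangle=\Xi(\lambda e^s)/\Xi(\lambda)$, the variable $j$ converges to a Poisson variable of mean $\lambda$, together with all its exponential moments.

*Predictions.*—Given $j$, the posterior density of the temperature is proportional to $\lambda^j/\Xi$. Fix $0<\delta<1/2$. We have $\lambda\le N^{-\delta}$ for $T\le(1-\delta)T_*$, and $\lambda\ge N^{\delta/(1+\delta)}$ for $T\ge(1+\delta)T_*$.

For $j=0$, the weight $1/\Xi$ never exceeds one. It tends to one in the first region and is at most $2/\lambda$ in the second. Letting $\delta\to0$ after $N\to\infty$ gives $\hat y_{\rm PBM}=[1/2+o(1)]T_*$.

For $1\le j\le\ln\ln N$, the weight is at most $N^{-\delta}$ in the first region. In the second, Eq. (B6) with $k=\lceil j\rceil+1$ bounds it by $2^kk!/\lambda\le N^{-\delta/2}$. For $1\le\lambda\le2$, the weight is at least $c$, and this temperature window has width of order $T_*/\ln N$. Hence $\hat y_{\rm PBM}=[1+o(1)]T_*$, uniformly in these $j$.

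*Indicators.*—Larger values of $j$ are negligible, because

$$\big\langle(1+j)\mathbb 1_{j>\ln\ln N}\big\rangle\le\frac{\langle e^{3j}\rangle}{\ln^2N}=o(T_*).$$

Using ${\rm Cov}(\mathbb 1_{j=0},j)\to-\lambda e^{-\lambda}$, we obtain

$$I_{\rm PBM}+1=\frac{8J}{T^2}\,{\rm Cov}(\hat y_{\rm PBM},j)=\frac{\ln N}2\big[\lambda e^{-\lambda}+o(1)\big].$$

For SL, Eq. (2) gives $\hat y_{\rm SL}=\mathbb 1_{j=0}/[1+P_{T_K}(j=0)]$, and $P_{T_K}(j=0)\to0$. The same covariance yields the second formula in Eq. (12). ∎

### 3. Pinning model

Let $\beta=1/T$, and let $M_N$ be the number of contacts. The partition function is $(2\cosh\beta)^Nz_N$, where $z_N=\mathbb E[e^{\beta M_N}]$ and the expectation refers to the renewal process. The two-level systems ensure $\psi''\ge cN$.

For ${\rm Re}\,\beta<\beta_{\rm c}$, we use that $M_N$ increases to a geometric random variable. By dominated convergence, $z_N$ tends locally uniformly to $(1-e^{-\beta_{\rm c}})/(1-e^{\beta-\beta_{\rm c}})$, which is nonzero.

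For $\beta>\beta_{\rm c}$, put $\hat w(\zeta)=\sum_lw(l)\zeta^l$. Then

$$\sum_{N\ge0}z_N\zeta^N=\frac{1-\hat w(\zeta)}{(1-\zeta)\,[1-e^\beta\hat w(\zeta)]}.$$

Since every $w(l)$ is positive, there is a unique pole of smallest modulus. It is simple and lies at $\zeta=e^{-g}$, where $g>0$ solves $\hat w(e^{-g})=e^{-\beta}$. This pole stays isolated for nearby complex $\beta$. Hence $z_Ne^{-Ng}$ converges locally uniformly to a nonzero limit.

Every $T\ne T_{\rm c}$ is therefore regular. The free energy is $f=\ln(2\cosh\beta)+g$, with $g=0$ for $\beta\le\beta_{\rm c}$.

As $g\downarrow0$, comparison of sums with integrals gives $\beta-\beta_{\rm c}\asymp g^\alpha$. Here $\asymp$ denotes equality up to bounded positive factors. The quantities $d\beta/dg$ and $-d^2\beta/dg^2$ are the mean and variance of $l$ under the weights $w(l)e^{-lg}$. They are of order $g^{\alpha-1}$ and $g^{\alpha-2}$, respectively. Inverting, we find

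$$\frac{d^2g}{d\beta^2}\asymp(\beta-\beta_{\rm c})^{1/\alpha-2},\qquad\mathcal F_\infty=\beta^4\left(\frac1{\cosh^2\beta}+\frac{d^2g}{d\beta^2}\right).$$

For $1/4<\alpha<1/2$, the exponent lies in $(0,2)$. Thus $\mathcal F_\infty$ is continuous, but $f$ has no bounded fourth derivative.

For $\alpha>1/3$, the exponent is below one. Then $f$ has no bounded third derivative, and $\mathcal F_\infty$ exceeds its critical value immediately below $T_{\rm c}$. Corollary 4 completes the proof of Proposition 6. ∎
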